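# Heat conduction by $L_\mu-L_\tau$ gauge bosons in supernovae

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the SN1987A cooling constraint on an $L_\mu-L_\tau$ gauge boson to couplings at which the boson decays deep inside the proto-neutron star. Such a boson conducts heat. We derive a lower bound on the thermal conductivity that holds for any ratio of the boson and neutrino mean free paths. We then convert it into a luminosity and an effective emissivity, neither of which depends on the temperature gradient. For a cold supernova model, the Raffelt criterion excludes couplings up to $2.8\times10^{-7}$ at a mass of 20 MeV and $3.0\times10^{-8}$ at 100 MeV. These values are about nine and five times the coupling at which cooling by escaping bosons ends.

## 1 Introduction

Light bosons with very small couplings are difficult to make in the laboratory, but a newly formed neutron star produces them in large numbers. A standard example is the gauge boson $V$ of $L_\mu-L_\tau$ [2], which decays almost entirely to neutrinos below the dimuon threshold. Cosmology excludes a thermalized $V$ lighter than about 15 MeV [3, 9], and laboratory limits apply to couplings above a few times $10^{-4}$ [4]. Supernovae probe much smaller couplings at heavier masses.

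Supernova constraints on this model have been refined several times [1, 3, 5–9]. They come from the energy carried out of the proto-neutron star (PNS), from the absence of high-energy neutrinos in SN1987A, and from low-energy supernovae. These arguments need $V$ to cross the neutrinosphere, so they lose their force once the decay length falls below about a kilometer.

Whether shorter decay lengths can be excluded is in dispute. Cerdeño, Cermeño and Farzan [10] proposed that bosons decaying inside the PNS also shorten the neutrino burst. From a comparison of diffusion times, they found tension with SN1987A for couplings around $6\times10^{-8}$ and masses of 10–100 MeV. Blinov, Fox, Kelly, Plestid and Zhou [1] replaced this estimate with a solution of the Boltzmann equation near the neutrinosphere. They concluded that diffusion excludes nothing beyond the ordinary cooling bound, and warned that back-reaction on the temperature profile makes this regime uncertain.

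Here we treat conduction through the whole PNS. Our findings are:

- The conductivity is bounded below by a closed-form function of temperature alone. The bound accounts for the coupling of $V$ to the neutrino gas.
- The luminosity conducted through the mantle is fixed by the temperatures at its two ends. A flattening of the gradient between them cannot reduce it.
- For any decay length, $V$ drains the core like a free-streaming particle with a known emissivity. The new exclusion therefore joins the old one without a gap.

With the same luminosity criterion as Ref. [1], the excluded region extends up to

$$
g_{\mu\tau}\simeq\frac{5.7\times10^{-6}\ {\rm MeV}}{m_V}\,\sqrt{S\!\left(\frac{m_V}{26.6\ {\rm MeV}}\right)},\qquad S(x)=\frac{x^3K_3(x)}{8},
\tag{1.1}
$$

for $20\ {\rm MeV}\le m_V\le150$ MeV. Here $K_n$ is a modified Bessel function, and $S(0)=1$. At 20 MeV this is also more than four times the coupling quoted in Ref. [10].

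The idea that trapped particles are constrained by the heat they transport is an old one [12–14], and its application to this model is due to Ref. [10]. Our contribution is the set of inequalities below and the limit that follows from them. All numbers come from closed-form expressions. We have not performed a supernova simulation.

Section 2 fixes the model and the exclusion criteria. Section 3 gives the conductivity, Section 4 derives the constraints, and Section 5 concludes. The proofs are in Appendices A–C.

## 2 Model definition & preliminaries

We abbreviate $g=g_{\mu\tau}$ and $m=m_V$. The interaction is

$$
\mathcal L\supset gV_\alpha\left(\bar\mu\gamma^\alpha\mu-\bar\tau\gamma^\alpha\tau+\bar\nu_\mu\gamma^\alpha P_L\nu_\mu-\bar\nu_\tau\gamma^\alpha P_L\nu_\tau\right).
\tag{2.1}
$$

For $m<2m_\mu$ the width is $\Gamma=g^2m/12\pi$. A boson with momentum $k$ and energy $\omega$ has the vacuum decay length

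$$
\lambda=\frac{k}{m\Gamma}=\frac{12\pi k}{g^2m^2}\simeq11\ {\rm m}\left(\frac{k}{150\ {\rm MeV}}\right)\left(\frac{10^{-5}\ {\rm MeV}}{gm}\right)^2 .
\tag{2.2}
$$

Neutrinos in the hot mantle have mean free paths of a meter or less. The two lengths scale in opposite ways with energy, so the energetic bosons that carry most of the heat are also the most mobile.

We use the Raffelt criterion [11] in its two usual forms. The first, adopted in Ref. [1] for both ballistic and diffusive losses, limits the new luminosity at 1 s after bounce to

$$
L_R=4.4\times10^{52}\ {\rm erg/s}.
\tag{2.3}
$$

The second limits the loss rate to $10^{19}\ {\rm erg\,g^{-1}s^{-1}}$ at $T=30$ MeV and $\rho=3\times10^{14}\ {\rm g/cm^3}$. Per unit volume this is

$$
Q_R=3\times10^{33}\ {\rm erg\,cm^{-3}s^{-1}}=9.5\times10^{-15}\ {\rm MeV}^5 .
\tag{2.4}
$$

Our reference star is SFHo-18.8 [15], the colder of the two models in Ref. [1]. It has a baryonic mass of $1.35\,M_\odot$ [20]. At 1 s its temperature is about 30 MeV near $r=10$ km, and its decoupling region lies at 16–18 km [13].

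## 3 Heat conduction in the proto-neutron star

The reaction $\nu\bar\nu\leftrightarrow V$ conserves the total momentum of neutrinos and bosons. Their fluxes are therefore coupled, and the conductivities of the two gases cannot simply be added [10, 18]. A lower bound nevertheless survives this coupling.

**Conductivity.** Appendix A shows that, to first order in gradients, the total thermal conductivity is at least

$$
\kappa_*=\frac1{3T^2}\sum_{\rm pol}\int\!\frac{d^3k}{(2\pi)^3}\,\frac{k^2f_B(1+f_B)}{\Gamma^*}.
\tag{3.1}
$$

Here $f_B$ is the Bose distribution and $\Gamma^*=(1-e^{-\omega/T})\Gamma_{\rm abs}$ is the reduced absorption rate. Equation (3.1) is the familiar expression for radiative diffusion. The point is that it remains a lower bound whatever the neutrino opacity.

We write $\Gamma^*=(m\Gamma/\omega)(b+c)$, where $b$ describes decays to neutrinos and $c$ collects all other channels. For neutrino energies $E_1+E_2=\omega$ and chemical potential $\mu$, the statistical factor in the decay obeys

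$$
1-f_\nu-f_{\bar\nu}=\frac{\sinh(\omega/2T)}{\cosh(\omega/2T)+\cosh[(E_1-E_2-2\mu)/2T]}\le\tanh\frac{\omega}{4T}.
\tag{3.2}
$$

Hence $b\le\tanh(\omega/4T)<1$ for every polarization and chemical potential. Using $f_B(1+f_B)\ge e^{-\omega/T}$ and Jensen's inequality, we obtain

$$
\kappa_*\ge\frac{\kappa_V}{\langle b+c\rangle},\qquad \kappa_V\equiv\frac{d\Theta}{dT},
\tag{3.3}
$$

where the average is over polarizations and the weight $k^2\omega e^{-\omega/T}d^3k$, and

$$
\Theta(T)\equiv\frac1{m\Gamma}\int\!\frac{d^3k}{(2\pi)^3}\,k^2e^{-\omega/T}=\frac{144}{\pi}\,\frac{T^5}{g^2m^2}\,S(m/T).
\tag{3.4}
$$

The last step uses $\int_0^\infty k^4e^{-\omega/T}dk=3m^3T^2K_3(m/T)$. If decay is the only absorption channel, $\kappa_V$ is a strict lower bound on the conductivity.

**Other absorption channels.** We estimate $c$ at $T=30$ MeV and $m=20$ MeV, the lightest mass we consider. There $\langle\omega\rangle\simeq6T$, so concavity of the hyperbolic tangent gives $\langle b\rangle\le0.91$.

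- For $V\mu\to\gamma\mu$, the transverse cross section is $g^2/e^2$ times the Klein–Nishina value. The latter is below $0.43$ times the muonic Thomson cross section for $\omega>m_\mu$. With $n_\mu\simeq4\times10^{36}\ {\rm cm^{-3}}$ this gives $\langle c\rangle\simeq0.07\,(20\ {\rm MeV}/m)^2$.
- Muons also mix $V$ with the photon [21]. For transverse modes this adds $c=12\pi\Pi_\mu^2|{\rm Im}\,\Pi_\gamma|/[e^2m^2(m^2-m_\gamma^2)^2]$, where $\Pi_\gamma$ is the photon self-energy and $\Pi_\mu$ is its muonic part. We take $\Pi_\mu\simeq18\ {\rm MeV}^2$ and $m_\gamma\simeq12$ MeV. Even $|{\rm Im}\,\Pi_\gamma|=10\ {\rm MeV}^2$ then adds only $0.03$ to $\langle c\rangle$.
- Bremsstrahlung is subdominant [1, 5].

These channels are offset by the Pauli blocking that we discard, and they fall quickly with mass. We therefore set $\langle b+c\rangle=1$. An error of 10% here would move our limits by 5%. We do not treat $m<20$ MeV, where $V$ can resonate with the plasmon.

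The energy flux can now be written as

$$
\mathbf F=-\nabla\Theta(T)+\mathbf F_{\rm rest},
\tag{3.5}
$$

where $\mathbf F_{\rm rest}$ has a non-negative conductivity of its own. The function $\Theta$ is the Kirchhoff potential of classical heat conduction. It does not depend on density or composition, and the results below rely on this property.

## 4 Supernovae constraints

### 4.1 Ballistic energy loss

For comparison, we first estimate where the usual cooling bound ends. Consider a sphere of radius $r_1$, temperature $T_1$ and gravitational lapse $N_1$. It radiates light bosons as a blackbody, and they must survive a distance $d=R_\nu-r_1$. The escaping luminosity is

$$
L_{\rm bal}\simeq4\pi r_1^2N_1^2\,\frac{3}{8\pi^2}\int_0^\infty\!d\omega\,\omega^3e^{-\omega/T_1-d/\lambda}
=\frac{3r_1^2N_1^2T_1^4}{16\pi}\,z^4K_4(z),\qquad z^2=\frac{g^2m^2d}{3\pi T_1}.
\tag{4.1}
$$

We take $r_1=10$ km, $T_1=30$ MeV, $N_1=0.78$ and, as in Ref. [1], $R_\nu=25$ km. Then $L_{\rm bal}=L_R$ at $z\simeq10.6$, or

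$$
gm\simeq6.5\times10^{-7}\ {\rm MeV}.
\tag{4.2}
$$

This agrees with Ref. [1], which places the ceiling near $g\sim10^{-7}$ at $m=5$ MeV. Including the boson mass in the phase space lowers it.

The ceiling depends only logarithmically on the threshold. A probe a hundred times more sensitive, roughly the gain from the high-energy neutrino search [6], raises it to only $gm\simeq1.0\times10^{-6}$ MeV.

### 4.2 Diffusive energy loss

Let $L_V(r)$ be the luminosity conducted by $\kappa_V$ through radius $r$, as measured at infinity. Let $\widetilde T=NT$ be the redshifted temperature, and suppose it decreases between $r_1$ and $r_2$. Appendix B proves that

$$
\overline L_V\equiv\frac{\int_{r_1}^{r_2}L_V\,dr/r^2}{\int_{r_1}^{r_2}dr/r^2}\ \ge\
\frac{576}{g^2m^2N_2^2}\,\frac{r_1r_2}{r_2-r_1}
\left[\widetilde T_1^5\,S\!\left(\frac{N_2m}{\widetilde T_1}\right)-\widetilde T_2^5\,S\!\left(\frac{N_2m}{\widetilde T_2}\right)\right].
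\tag{4.3}
$$

The right side involves only the endpoints. It applies to the unperturbed profile, and equally to the steady profile that conduction establishes, for which $L_V$ is constant. Back-reaction can reduce the bound only by cooling the core or by expanding the star.

The surface is not a bottleneck. Six neutrino species at 18 km radiate $10^{53}$ erg/s at a temperature of about 6 MeV. For $T_2\le7$ MeV, the second term in Eq. (4.3) is below $2\times10^{-3}$ of the first.

For the reference star we use $r_1=10$ km, $T_1=30$ MeV and $r_2=18$ km. We take $N_1=0.78$ and $N_2=0.88$, the Schwarzschild values for $1.35\,M_\odot$. With $1\ {\rm km}=5.07\times10^{15}\ {\rm MeV}^{-1}$ and $1\ {\rm MeV}^2=2.43\times10^{15}$ erg/s, we find

$$
\overline L_V\ge1.45\times10^{52}\ {\rm erg/s}\,\left(\frac{10^{-5}\ {\rm MeV}}{gm}\right)^2S\!\left(\frac{m}{26.6\ {\rm MeV}}\right).
\tag{4.4}
$$

Setting this equal to $L_R$ gives Eq. (1.1).

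At that coupling the typical decay length is 40 m for $m=20$ MeV and 150 m for $m=100$ MeV. The diffusion approximation is good there. It becomes marginal at $m=150$ MeV, where $\lambda\simeq0.5$ km.

Local equilibrium also holds. At the rate $Q_R$, the bosons would drain the $\nu_{\mu,\tau}$ gas in about 60 ms. The dense matter restores it in microseconds or less.

### 4.3 Arbitrary decay length

Between Eqs. (4.2) and (1.1) the decay length can reach a kilometer, and a gradient expansion is not enough. We therefore solve the transport equation without expanding in $\lambda$. In this subsection we use flat space, Boltzmann statistics and a thermal neutrino source.

Let $Q(\mathbf x)$ be the net power per unit volume that the bosons remove from the medium. Let $R$ be a radius outside which production is negligible, and define

$$
\phi(r)=\frac{\sin qr}{qr},\qquad q=\frac{\pi}{R}.
\tag{4.5}
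$$

This weight is positive inside $R$. For $R=25$ km it exceeds $0.75$ throughout the inner 10 km. Appendix C proves that, for any temperature field and any decay length,

$$
\int_{r<R}\phi\,Q\,d^3x+0.22\,L_{\rm bal}\ \ge\ \int_{r<R}\phi\,Q_{\rm eff}(T)\,d^3x,
\tag{4.6}
$$

where

$$
Q_{\rm eff}(T)=3m\Gamma\!\int\!\frac{d^3k}{(2\pi)^3}\,e^{-\omega/T}\left[1-\frac{\arctan q\lambda}{q\lambda}\right]\ \ge\ \frac{q^2\,\Theta(T)}{1+q^2\bar\lambda^2}.
\tag{4.7}
$$

Here $\bar\lambda^2=5mT\,K_4(m/T)/[(m\Gamma)^2K_3(m/T)]$. The bracket in Eq. (4.7) is Spiegel's damping factor for temperature fluctuations [17].

The first integral in Eq. (4.6) is the rate at which $V$ lowers the $\phi$-weighted energy of the star. The right side is the same rate for a free-streaming particle with emissivity $Q_{\rm eff}$. For $\lambda\to\infty$, $Q_{\rm eff}$ is the ordinary emissivity of $V$. For $\lambda\to0$ it is $q^2\Theta$.

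We compare $Q_{\rm eff}$ with $Q_R$ at $T=30$ MeV, using the conservative value $R=25$ km. Write $y=g^2m^2$. The lower bound in Eq. (4.7) exceeds $Q_R$ when

$$
y^2-y_+y+y_0^2\le0,\qquad y_+=\frac{144\,q^2T^5S}{\pi Q_R},\qquad y_0=y\,q\bar\lambda .
\tag{4.8}
$$

Both $y_+$ and $y_0$ are independent of $g$, so the solution is a single interval. Numerically, $y_+=7.2\times10^{-11}S\ {\rm MeV}^2$ and $y_0=(1.5\text{–}1.9)\times10^{-13}\ {\rm MeV}^2$. The upper end of the interval is

$$
gm=8.5\times10^{-6}\ {\rm MeV}\,\sqrt{S(m/30\ {\rm MeV})}\,\left(\frac{25\ {\rm km}}{R}\right).
\tag{4.9}
$$

The lower end lies below $gm=7\times10^{-8}$ MeV for all masses up to 150 MeV. This is well inside the ballistic exclusion.

The term $0.22L_{\rm bal}$ does not open a gap. If $L_{\rm bal}\ge L_R$, the point is already excluded. At the ballistic ceiling the term is $10^{52}$ erg/s, while the right side of Eq. (4.6) exceeds $10^{53}$ erg/s for a 10 km core at 30 MeV. At larger couplings the term falls exponentially.

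### 4.4 Results

Table 1 collects the largest excluded couplings. The two forms of the criterion use different inputs and agree within a factor of two. We adopt the weaker one, Eq. (1.1), which includes gravity.

| $m_V$ [MeV] | Ballistic ceiling, Eq. (4.2) | **Conduction, Eq. (1.1)** | Conduction, Eq. (4.9) |
|---|---|---|---|
| 20 | $3.3\times10^{-8}$ | $\mathbf{2.8\times10^{-7}}$ | $4.1\times10^{-7}$ |
| 30 | $2.2\times10^{-8}$ | $\mathbf{1.8\times10^{-7}}$ | $2.7\times10^{-7}$ |
| 50 | $1.3\times10^{-8}$ | $\mathbf{9.4\times10^{-8}}$ | $1.5\times10^{-7}$ |
| 100 | $6.5\times10^{-9}$ | $\mathbf{3.0\times10^{-8}}$ | $5.0\times10^{-8}$ |
| 150 | $4.3\times10^{-9}$ | $\mathbf{1.1\times10^{-8}}$ | $2.0\times10^{-8}$ |

*Table 1: Largest excluded $g_{\mu\tau}$ for a cold supernova. The second column is our analytic estimate of the existing cooling ceiling. The high-energy neutrino ceiling is roughly 1.5 times higher.*

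**Comparison with Ref. [1].** That work requires a diffusing boson to be able to leave the neutrinosphere, and so evaluates the flux at $r=20$ km. The temperature there is about 7 MeV or less, where $\kappa_V$ is at least 300 times smaller than at 30 MeV. Conduction does not require any individual boson to escape. It is enough that heat reaches the layers from which neutrinos radiate it. In addition, the flux formula printed in Ref. [1] counts one polarization, whereas Eq. (3.1) counts three.

**Comparison with Ref. [10].** Equation (1.1) exceeds their quoted coupling of $6\times10^{-8}$ for $m\lesssim70$ MeV. Their tabulated profile has $T=33$ MeV in a shell centered on 12.5 km, and $T=7$ MeV in a shell ending at 20 km. Inserting these values in Eq. (4.3), with our lapse factors, gives $g=4.3\times10^{-7}$ at 20 MeV and $5\times10^{-8}$ at 100 MeV. We thus support their estimate at the heavy end of their range and go about seven times beyond it at 20 MeV.

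**Uncertainties.** Equations (4.3) and (4.6) are derived results under the stated assumptions. The exclusion also depends on the following inputs.

- *The criterion.* We apply the Raffelt criterion and do not fit the SN1987A events. Conducted heat emerges as early neutrinos, and it is then unavailable for the late signal. Equation (4.6) makes the analogy with free streaming precise for one moment of the energy distribution, not for the full light curve. We also inherit the known difficulty of reproducing the latest SN1987A events in current models [19].
- *Convection.* Conduction may replace convective transport rather than add to it. At our limit, conduction alone carries the full standard luminosity. Demanding twice as much would lower the limit by $\sqrt2$.
- *The profile.* For light bosons the limit scales as $(N_1T_1)^{5/2}$. Moving $r_2$ to 25 km lowers it by 17%. A hotter star with $T_1=50$ MeV, $N_1=0.70$ and $N_2=0.85$ raises it by a factor of about three.

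## 5 Conclusions

An $L_\mu-L_\tau$ gauge boson continues to cool a proto-neutron star after its decay length has become far too short for it to escape. We have bounded the resulting heat flux from below, including general relativity and the coupling to neutrinos, without assuming a temperature gradient. Under the standard cooling criterion, this raises the upper edge of the cooling bound by a factor of about five to nine for masses between 20 and 100 MeV. The added region lies above the cosmological mass limit and far below the couplings tested in the laboratory.

We have not changed the lower edge of the supernova exclusion, the limits above the dimuon threshold, or the SHiP projections of Ref. [1]. A simulation could test the criterion directly, since Eq. (3.5) adds only a known function of temperature to the energy equation.

## A Lower bound on the conductivity

We use the variational principle of kinetic theory [16]. Nucleons, charged leptons and photons form a bath in local equilibrium. For $V$ and for each neutrino species, write

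$$
f=f^0+f^0(1\pm f^0)\,\psi,
$$

and define the inner product

$$
(A,B)=\sum\int\!\frac{d^3p}{(2\pi)^3}\,f^0(1\pm f^0)\,AB,
$$

where the sum runs over species and polarizations. To first order in gradients, the Boltzmann equation is

$$
\mathcal C\psi=\mathcal S,\qquad \mathcal S=\mathbf v\cdot\Big(E\,\mathbf X_0+\sum_i\ell_i\mathbf X_i\Big).
\tag{A.1}
$$

The forces are $\mathbf X_0=\nabla(1/T)$ and $\mathbf X_i=-\nabla(\mu_i/T)$, and $\ell_i$ are the lepton numbers of the species. The rate of entropy production is

$$
\sigma=(\psi,\mathcal S)=\sum_{A,B}\mathsf L_{AB}\,\mathbf X_A\cdot\mathbf X_B ,
\tag{A.2}
$$

where $\mathsf L$ is the Onsager matrix of energy and lepton transport.

By detailed balance, $\mathcal C$ is symmetric and

$$
(\chi,\mathcal C\chi)=\sum_{\rm reactions}\int dW\,\Big(\sum_{\rm in}\chi-\sum_{\rm out}\chi\Big)^2\ge0 .
\tag{A.3}
$$

Here $dW$ is the equilibrium rate per unit volume, each reaction is counted once together with its inverse, and $\chi=0$ for bath particles. Expanding $(\psi-\chi,\mathcal C(\psi-\chi))\ge0$ gives

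$$
\sigma\ge2(\chi,\mathcal S)-(\chi,\mathcal C\chi)
\tag{A.4}
$$

for every trial function $\chi$.

Choose $\chi$ to vanish on all neutrinos. At order $g^2$, every reaction involving $V$ has exactly one external $V$. Since $\Gamma_{\rm abs}f_B=\Gamma^*f_B(1+f_B)$, Eq. (A.3) becomes

$$
(\chi,\mathcal C\chi)=\sum_{\rm pol}\int\!\frac{d^3k}{(2\pi)^3}\,f_B(1+f_B)\,\Gamma^*\chi^2 .
\tag{A.5}
$$

The boson carries no lepton number, so its source is $\mathcal S_V=\mathbf k\cdot\mathbf X_0$. Taking $\chi=\mathcal S_V/\Gamma^*$ and averaging over directions gives

$$
\sigma\ge T^2\kappa_*\,\mathbf X_0^2
\tag{A.6}
$$

for all values of the $\mathbf X_i$.

Thus $\mathsf L-{\rm diag}(T^2\kappa_*,0,\ldots,0)$ is positive semidefinite. The conductivity is at least $\kappa_*$, whether it is defined at fixed $\mu_i/T$ or at zero lepton flux. The same statement holds with $\kappa_*$ replaced by any smaller number, which gives the decomposition in Eq. (3.5).

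## B Conduction through the mantle

Take the static metric $ds^2=-N^2dt^2+e^{2\Lambda}dr^2+r^2d\Omega^2$. The local heat flux is $-(\kappa_V/N)e^{-\Lambda}\,d\widetilde T/dr$. Redshift and time dilation multiply the luminosity by $N^2$, so

$$
L_V=-4\pi r^2Ne^{-\Lambda}\,\kappa_V\frac{d\widetilde T}{dr}.
\tag{B.1}
$$

Einstein's equations give

$$
\frac{d}{dr}\ln(Ne^{\Lambda})=4\pi Gr\,e^{2\Lambda}(\rho+P)\ge0 .
$$

Because $Ne^\Lambda\to1$ at infinity, it follows that $e^{-\Lambda}\ge N$. The lapse increases outward, so $N\le N_2$ throughout the shell.

Differentiating Eq. (3.4) gives

$$
\kappa_V=\frac{T^4\,h(m/T)}{g^2m^2},\qquad h(x)=\frac6\pi\int_x^\infty(u^2-x^2)^{3/2}u^2e^{-u}\,du .
\tag{B.2}
$$

The function $h$ is decreasing. For any constant $M$ it satisfies

$$
T^4h(M/T)=\frac{144}{\pi}\frac{d}{dT}\left[T^5S(M/T)\right].
$$

We substitute $T=\widetilde T/N$ and use $d\widetilde T/dr\le0$:

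$$
\frac{L_V}{4\pi r^2}\ \ge\ -\frac{\widetilde T^4\,h(Nm/\widetilde T)}{g^2m^2N^2}\frac{d\widetilde T}{dr}
\ \ge\ -\frac{144}{\pi g^2m^2N_2^2}\,\frac{d}{dr}\left[\widetilde T^5S\!\left(\frac{N_2m}{\widetilde T}\right)\right].
\tag{B.3}
$$

Integrating from $r_1$ to $r_2$ and dividing by $1/r_1-1/r_2$ gives Eq. (4.3).

## C Weighted energy balance

With Boltzmann statistics, the absorption length is the vacuum value $\lambda$ everywhere. The boson lifetime is much shorter than the evolution time of the star, so the transport is stationary:

$$
\hat{\mathbf k}\cdot\nabla f=\frac{f_0-f}{\lambda}.
$$

The source is $f_0=e^{-\omega/T(\mathbf x)}$ inside $R$ and zero outside. The solution and the net power removed from the medium are

$$
f(\mathbf x,\mathbf k)=\int_0^\infty\frac{ds}{\lambda}\,e^{-s/\lambda}f_0(\mathbf x-s\hat{\mathbf k}),\qquad
Q=3m\Gamma\int\!\frac{d^3k}{(2\pi)^3}\,(f_0-f).
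\tag{C.1}
$$

Extend $\phi$ to all space. It is the directional average of plane waves $e^{i\mathbf q\cdot\mathbf x}$ with $|\mathbf q|=q$. For each such wave,

$$
\int\frac{d\Omega_{\hat k}}{4\pi}\int_0^\infty\frac{ds}{\lambda}\,e^{-s/\lambda+is\,\mathbf q\cdot\hat{\mathbf k}}
=\int_0^1\frac{d\xi}{1+q^2\lambda^2\xi^2}=\frac{\arctan q\lambda}{q\lambda}.
\tag{C.2}
$$

Multiplying $Q$ by $\phi$ and shifting $\mathbf x\to\mathbf x+s\hat{\mathbf k}$ in the term containing $f$ gives the identity

$$
\int_{\mathbb R^3}\phi\,Q\,d^3x=\int_{r<R}\phi\,Q_{\rm eff}\,d^3x .
\tag{C.3}
$$

Outside $R$, the quantity $-Q\ge0$ is the power released by decays, and its integral is $L_{\rm bal}$. Since $\phi\ge-0.22$ everywhere, the exterior contributes at most $0.22L_{\rm bal}$ to the left side. This proves Eq. (4.6).

Finally, with $u=q\lambda$,

$$
1-\frac{\arctan u}{u}=\int_0^1\frac{u^2\xi^2\,d\xi}{1+u^2\xi^2}\ge\frac{u^2}{3(1+u^2)} .
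\tag{C.4}
$$

Therefore $Q_{\rm eff}\ge q^2\Theta\,\langle(1+q^2\lambda^2)^{-1}\rangle$, where the average now has weight $k^2e^{-\omega/T}d^3k$. For this weight $\langle k^2\rangle=5mT\,K_4(m/T)/K_3(m/T)$, so $\langle\lambda^2\rangle=\bar\lambda^2$. Jensen's inequality then gives the bound in Eq. (4.7).
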